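# Soundness and Separation for Concurrent Separation Logic by a Single Induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayman and Winskel proved that concurrent separation logic is sound for a Petri net semantics with explicit ownership and interference, and that the concurrent events of a proved program are independent except when they contend for, or hand over, a lock or a fresh name. A short, self-contained proof of both theorems is given. Each derivation is translated into a set of process-local configurations, by one explicit formula for each rule. The environment takes no part in the translation, and no decomposition of runs or step-indexing is needed. Both theorems follow from one property of these configurations: concurrent events are covered by disjoint parts of what the process owns.

## 1. Introduction

Floyd's method [Flo67] establishes the correctness of a program by saying what holds at each control point and checking single steps. Concurrent separation logic [OHe07] suggests that parallel programs can be treated in the same way, provided that an assertion describes only the memory that its process owns. The difficulty is that ownership changes as locks are taken and released. Brookes [Bro07] gave the first proof that the logic is nevertheless sound.

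Hayman and Winskel [HW08] interpret the logic in a Petri net that records the owner of each location and contains events for every permitted action of the environment. They prove two theorems about a derivable judgement. *Soundness* says that the process respects ownership and meets its postcondition under all such interference. *Separation* lists the only ways in which two of its concurrent events can fail to be independent. Their argument characterizes the runs of each construct, decomposes the runs of a parallel composition, and simulates one ownership net by another when a resource is declared. Separation then takes a second induction on derivations.

We shall show that single steps suffice. Discard everything in a marking except the control conditions and the part of the state that the process owns. Interference leaves this *configuration* unchanged. A derivation then yields a set of configurations closed under the steps of the process, which we call an *outline*. The outline of a sequential composition is a union, that of a parallel composition is a separating conjunction, and that of an instance of the conjunction rule is an intersection.

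In each configuration of an outline, every event that control permits must be *covered* by a piece of the owned state, and concurrent events by disjoint pieces, unless they contend for a lock. The first requirement gives soundness and the second gives separation. The second adds little to the induction, since the rule for parallel composition supplies the disjoint pieces.

Sections 2, 3 and 4.1 recall the definitions of [HW08] and prove the one fact about control flow that we need. The two theorems are proved in Sections 4.2 to 5, for all the rules of [HW08] and for arbitrary resource environments. No result from the literature is assumed. Section 6 credits the ideas on which the proof draws and compares it with the others known to us.

## 2. Terms and states

Fix locations $\mathrm{Loc}\subseteq\mathrm{Val}$ and a set $\mathrm{Res}$ of resources, disjoint from $\mathrm{Loc}$. A *name* is a location or a resource. A *heap* is a finite partial function from locations to values.

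A heap action $\alpha$ comes with a set $\mathcal A[\alpha]$ of pairs $(D_1,D_2)$ of heaps with equal domains. A guard $b$ and its negation $\neg b$ are actions whose pairs all have $D_1=D_2$. Terms are given by

$$
\begin{aligned}
t ::={}& \alpha \mid \mathtt{alloc}(\ell)\mid \mathtt{dealloc}(\ell)\mid t;t\mid t\parallel t\mid \alpha.t+\alpha.t\mid \mathtt{while}\ b\ \mathtt{do}\ t\\
&\mid \mathtt{with}\ r\ \mathtt{do}\ t\mid \mathtt{with}\ w\ \mathtt{do}\ t\mid \mathtt{resource}\ w\ \mathtt{do}\ t,
\end{aligned}
$$

where the last construct binds the resource variable $w$. Nets and judgements are formed only for closed terms. We write $\mathrm{res}(t)$ for the set of resources occurring in $t$.

A *state* is a set of *state conditions*. These are $\ell\mapsto v$, $\mathrm{curr}(z)$ (the name $z$ is current) and $r$ (the resource $r$ is available). A state is *consistent* if it is finite, its conditions $\ell\mapsto v$ form a heap defined exactly at the current locations, and every available resource is current.

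It helps to treat resources as memory cells. A *store* is a finite partial function that takes locations to values and resources to $\mathsf{free}$ or $\mathsf{busy}$. Consistent states correspond exactly to stores, with $\mathsf{free}$ meaning available. Heaps are the stores without resources.

We write $p+q$ for the union of two stores, defined only if their domains are disjoint. For sets of stores, $\varphi*\psi$ is the set of defined sums $p+q$ with $p\in\varphi$ and $q\in\psi$. A single store stands for its singleton set where convenient.

## 3. Process models

### 3.1. Net semantics

An event $e$ of a Petri net has a set ${}^\bullet e$ of preconditions and a set $e^\bullet$ of postconditions. It has *concession* in a marking $M$ if ${}^\bullet e\subseteq M$ and $(M\setminus{}^\bullet e)\cap e^\bullet=\emptyset$. In that case $M\xrightarrow{e}(M\setminus{}^\bullet e)\cup e^\bullet$. Two events are *independent* if no condition is a pre- or postcondition of both.

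Besides state conditions, the nets have *control conditions*. These are freely generated from $\mathsf i$ and $\mathsf t$ by pairing and by tagging, written $x{:}c$ for $x\in\{1,2\}\cup\mathrm{Res}$. An event of a process is a triple $e=({}^\circ e,\lambda,e^\circ)$ of control preconditions, a label and control postconditions. The label determines the state conditions:

| Label | Preconditions | Postconditions |
|---|---|---|
| $\mathrm{act}(D_1,D_2)$ | $D_1$ | $D_2$ |
| $\mathrm{alloc}(\ell,v,\ell',v')$ | $\ell\mapsto v$ | $\ell\mapsto\ell',\ \ell'\mapsto v',\ \mathrm{curr}(\ell')$ |
| $\mathrm{dealloc}(\ell,\ell',v')$ | $\ell\mapsto\ell',\ \ell'\mapsto v',\ \mathrm{curr}(\ell')$ | $\ell\mapsto\ell'$ |
| $\mathrm{decl}(r)$ | none | $r,\ \mathrm{curr}(r)$ |
| $\mathrm{end}(r)$ | $r,\ \mathrm{curr}(r)$ | none |
| $\mathrm{acq}(r)$ | $r$ | none |
| $\mathrm{rel}(r)$ | none | $r$ |

Here $\mathrm{dom}\,D_1=\mathrm{dom}\,D_2$ and $\ell\neq\ell'$. (The inequality is tacit in [HW08]. Without it, deallocation could leave a value at a non-current location.)

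The net $\mathcal N[t]$ has sets $I$ and $T$ of *initial* and *terminal* control conditions, and is defined by induction on the size of $t$. A compound term has *components* $t_x$, whose initial and terminal sets we write $I_x$ and $T_x$. Each component is embedded by a map $f_x$ from control conditions to sets of control conditions, with $f_xc=\{x{:}c\}$ unless stated otherwise. Put $f_xC=\bigcup_{c\in C}f_xc$.

The events of $\mathcal N[t]$ are the *copies* $f_xe=(f_x{}^\circ e,\lambda,f_xe^\circ)$ of the events of the components, together with the *new* events listed below.

- **Primitives.** $I=\{\mathsf i\}$ and $T=\{\mathsf t\}$. The new events are $(I,\lambda,T)$. For $\alpha$, the label $\lambda$ is any $\mathrm{act}(D_1,D_2)$ with $(D_1,D_2)\in\mathcal A[\alpha]$. For $\mathtt{alloc}(\ell)$ and $\mathtt{dealloc}(\ell)$, it is any label of that kind with first argument $\ell$.
- **$t_1\parallel t_2$.** $I=f_1I_1\cup f_2I_2$ and $T=f_1T_1\cup f_2T_2$.
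- **$t_1;t_2$.** Let $f_1c=\{1{:}c\}\times 2{:}I_2$ for $c\in T_1$, and $f_2c=1{:}T_1\times\{2{:}c\}$ for $c\in I_2$. Thus $f_1T_1=f_2I_2$. Take $I=f_1I_1$ and $T=f_2T_2$.
- **$\alpha_1.t_1+\alpha_2.t_2$.** Let $f_1c=\{1{:}c\}\times 2{:}T_2$ for $c\in T_1$, and $f_2c=1{:}T_1\times\{2{:}c\}$ for $c\in T_2$. Take $I=\{\mathsf i\}$ and $T=f_1T_1=f_2T_2$. The new events are $(I,\lambda,f_xI_x)$ for the labels $\lambda$ of $\alpha_x$.
- **$\mathtt{while}\ b\ \mathtt{do}\ t_1$.** Let $f_1c=\{(\mathsf i,1{:}c)\}$ for $c\in T_1$. Take $I=f_1T_1$ and $T=\{\mathsf t\}$. The new events are $(I,\lambda,f_1I_1)$ for the labels of $b$, and $(I,\lambda,T)$ for those of $\neg b$.
- **$\mathtt{with}\ r\ \mathtt{do}\ t_r$.** $I=\{\mathsf i\}$ and $T=\{\mathsf t\}$. The new events are $(I,\mathrm{acq}(r),f_rI_r)$ and $(f_rT_r,\mathrm{rel}(r),T)$.
- **$\mathtt{resource}\ w\ \mathtt{do}\ t'$.** $I=\{\mathsf i\}$ and $T=\{\mathsf t\}$. For every $r$ there is a component $t_r=[r/w]t'$, with new events $(I,\mathrm{decl}(r),f_rI_r)$ and $(f_rT_r,\mathrm{end}(r),T)$.

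These are the nets of [HW08], with tagging and gluing combined in the maps $f_x$.

### 3.2. Structural properties

Each $f_x$ takes distinct conditions to disjoint nonempty sets. Hence $C\mapsto f_xC$ preserves unions and differences, and both preserves and reflects inclusion and disjointness.

Say that $e$ is *ready* at a set $C$ of control conditions if ${}^\circ e\subseteq C$. The following lemma concerns arbitrary sets of control conditions, so its proof involves no runs.

**Lemma 3.1 (Control).** *In $\mathcal N[t]$:*

1. *$T$ is nonempty. The set $I$ and every set ${}^\circ e$ are nonempty and disjoint from $T$.*
2. *If $A={}^\circ e$ for a new event $e$, then every event ready at $A$ is new and has control preconditions $A$.*
3. *Suppose that $t$ is not a parallel composition and that $T_x\not\subseteq C$. Then $T\not\subseteq f_xC$, and the events ready at $f_xC$ are exactly the copies $f_xe$ of the events $e$ of $t_x$ ready at $C$.*

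*Proof.* No set $f_xc$ contains $\mathsf i$ or $\mathsf t$.

(1) Use induction on the size of $t$. Nonemptiness is inherited from the components. Disjointness is immediate if $T=\{\mathsf t\}$. In the other three cases, $I$ and the sets ${}^\circ e$ are made up of $\mathsf i$ and of sets $f_xc$ with $c\notin T_x$, and none of these meets $T$.

(2) The set $A$ is $\{\mathsf i\}$ or, for a loop, critical region or declaration, some $f_xT_x$. Distinct such sets are disjoint. By (1) for the components, no copy has a precondition in any of them.

(3) The set $f_xC$ includes neither $T$ nor any of the sets $A$ just listed, so no new event is ready. Let $c$ be a control precondition of an event of another component $t_y$, so that $c\notin T_y$. Then $f_yc=\{y{:}c\}\not\subseteq f_xC$, except in a sequential composition with $x=1$ and $c\in I_2$. There, $f_2c\subseteq f_1C$ would force $T_1\subseteq C$. So only copies from $t_x$ can be ready, and $f_x$ preserves and reflects readiness. ∎

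## 4. Separation logic

We identify a heap formula with the set of heaps satisfying it; its syntax plays no part. A formula $\chi$ is *precise* if every heap has at most one subheap in $\chi$. An *environment* $\Gamma$ is a finite partial function from resources to precise formulae. The resources in its domain are *open* and the others are *closed*.

As in [HW08], a judgement $\Gamma\vdash\{\varphi\}t\{\psi\}$ is formed only if $\mathrm{res}(t)\subseteq\mathrm{dom}\,\Gamma$. The rules follow. The environment is $\Gamma$ wherever none is shown.

| Rule | Premises | Conclusion |
|---|---|---|
| Act | for all $D\in\varphi$ and $(D_1,D_2)\in\mathcal A[\alpha]$: $\mathrm{dom}\,D_1\subseteq\mathrm{dom}\,D$, and $D_1\subseteq D$ implies $(D\setminus D_1)\cup D_2\in\psi$ | $\{\varphi\}\alpha\{\psi\}$ |
| Alloc | | $\{\ell\mapsto-\}\mathtt{alloc}(\ell)\{\exists\ell'.\,\ell\mapsto\ell'*\ell'\mapsto-\}$ |
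| Dealloc | | $\{\exists\ell'.\,\ell\mapsto\ell'*\ell'\mapsto-\}\mathtt{dealloc}(\ell)\{\exists\ell'.\,\ell\mapsto\ell'\}$ |
| Seq | $\{\varphi\}t_1\{\varphi'\}$, $\{\varphi'\}t_2\{\psi\}$ | $\{\varphi\}t_1;t_2\{\psi\}$ |
| Sum | $\{\varphi\}\alpha_x\{\varphi_x\}$, $\{\varphi_x\}t_x\{\psi\}$ for $x=1,2$ | $\{\varphi\}\alpha_1.t_1+\alpha_2.t_2\{\psi\}$ |
| While | $\{\varphi\}b\{\varphi'\}$, $\{\varphi\}\neg b\{\psi\}$, $\{\varphi'\}t\{\varphi\}$ | $\{\varphi\}\mathtt{while}\ b\ \mathtt{do}\ t\{\psi\}$ |
| CR | $\Gamma(r)=\chi$, $\{\varphi*\chi\}t\{\psi*\chi\}$ | $\{\varphi\}\mathtt{with}\ r\ \mathtt{do}\ t\{\psi\}$ |
| Res | $r\notin\mathrm{dom}\,\Gamma$, $\ \Gamma,r{:}\chi\vdash\{\varphi\}[r/w]t\{\psi\}$ | $\{\varphi*\chi\}\mathtt{resource}\ w\ \mathtt{do}\ t\{\psi*\chi\}$ |
| Par | $\{\varphi_x\}t_x\{\psi_x\}$ for $x=1,2$ | $\{\varphi_1*\varphi_2\}t_1\parallel t_2\{\psi_1*\psi_2\}$ |
| Frame | $\{\varphi\}t\{\psi\}$ | $\{\varphi*\varphi'\}t\{\psi*\varphi'\}$ |
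| Consequence | $\varphi\subseteq\varphi'$, $\{\varphi'\}t\{\psi'\}$, $\psi'\subseteq\psi$ | $\{\varphi\}t\{\psi\}$ |
| Conjunction | $\{\varphi_x\}t\{\psi_x\}$ for $x=1,2$ | $\{\varphi_1\wedge\varphi_2\}t\{\psi_1\wedge\psi_2\}$ |
| Disjunction | $\{\varphi_x\}t\{\psi_x\}$ for $x=1,2$ | $\{\varphi_1\vee\varphi_2\}t\{\psi_1\vee\psi_2\}$ |
| Expansion | $\{\varphi\}t\{\psi\}$ | $\Gamma,\Gamma'\vdash\{\varphi\}t\{\psi\}$ |
| Contraction | $\Gamma,\Gamma'\vdash\{\varphi\}t\{\psi\}$ | $\{\varphi\}t\{\psi\}$ |

### 4.1. Ownership model

An action rewrites part of the store owned by whoever performs it. A *move* in $\Gamma$ consists of a label, an *input* store and an *output* store, as in the following table. In the last two rows there is one move for each $D\in\Gamma(r)$.

| Label | Input | Output |
|---|---|---|
| $\mathrm{act}(D_1,D_2)$ | $D_1$ | $D_2$ |
| $\mathrm{alloc}(\ell,v,\ell',v')$ | $\{\ell\mapsto v\}$ | $\{\ell\mapsto\ell',\ell'\mapsto v'\}$ |
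| $\mathrm{dealloc}(\ell,\ell',v')$ | $\{\ell\mapsto\ell',\ell'\mapsto v'\}$ | $\{\ell\mapsto\ell'\}$ |
| $\mathrm{decl}(r)$, $r$ closed | $\emptyset$ | $\{r\mapsto\mathsf{free}\}$ |
| $\mathrm{end}(r)$, $r$ closed | $\{r\mapsto\mathsf{free}\}$ | $\emptyset$ |
| $\mathrm{acq}(r)$, $r$ closed | $\{r\mapsto\mathsf{free}\}$ | $\{r\mapsto\mathsf{busy}\}$ |
| $\mathrm{rel}(r)$, $r$ closed | $\{r\mapsto\mathsf{busy}\}$ | $\{r\mapsto\mathsf{free}\}$ |
| $\mathrm{acq}(r)$, $r$ open | $\emptyset$ | $D+\{r\mapsto\mathsf{busy}\}$ |
| $\mathrm{rel}(r)$, $r$ open | $D+\{r\mapsto\mathsf{busy}\}$ | $\emptyset$ |

A move *gains* the names in the domain of its output but not of its input. It *loses* the names in the domain of its input but not of its output.

**Definition 4.1 (Ownership net).** The net $\mathcal W[t]_\Gamma$ has the control conditions, the state conditions, and conditions $\omega_{\rm proc}(z)$, $\omega_{\rm inv}(z)$ and $\omega_{\rm oth}(z)$ for each name $z$. These say that $z$ is owned by the process, by the invariants or by other processes. There are two kinds of event.

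- Each move $u$, with input $a$ and output $b$, gives an *interference event*, also written $u$. It has the state conditions of its label, preconditions $\omega_{\rm oth}(\mathrm{dom}\,a)$ and postconditions $\omega_{\rm oth}(\mathrm{dom}\,b)$. In the last two rows of the table, $D$ is added to both its pre- and postconditions. An open acquisition also has preconditions $\omega_{\rm inv}(\mathrm{dom}\,b)$, and an open release also has postconditions $\omega_{\rm inv}(\mathrm{dom}\,a)$.
- An event $e$ of $\mathcal N[t]$ and a move $u$ with the same label give a *synchronized event* $e\cdot u$. It is obtained from $u$ by adding the control conditions of $e$ and replacing $\omega_{\rm oth}$ by $\omega_{\rm proc}$.

A marking $(C,\sigma,W)$ of control, state and ownership conditions is *consistent* if $\sigma$ is consistent, each current name has exactly one owner, no other name has an owner, every open resource is current, and the resources owned by the invariants are exactly the available open ones.

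Definition 4.1 gives the events of [HW08, Table 1] and their synchronizations, apart from those that declare or end an open resource. These have no concession in any consistent marking, so omitting them changes nothing below.

In a consistent marking, the store is the sum of three stores, one for each owner. Call the marking *regular* if the store of the invariants is a sum of *portions* $D_r+\{r\mapsto\mathsf{free}\}$ with $D_r\in\Gamma(r)$, one for each available open $r$. By precision, the portions are unique. A marking *satisfies $\varphi$ in $\Gamma$* if it is regular and the heap part of the store of the process is in $\varphi$.

A consistent marking $(C,\sigma,W)$ is *violating* if some event $e$ of $\mathcal N[t]$ has concession in $(C,\sigma)$, but no $e\cdot u$ has concession in $(C,\sigma,W)$.

**Definition 4.2 (Validity).** Write $\Gamma\models\{\varphi\}t\{\psi\}$ if, from every marking $(I,\sigma,W)$ of $\mathcal W[t]_\Gamma$ that satisfies $\varphi$ in $\Gamma$, no violating marking is reachable and every reachable marking $(T,\sigma',W')$ satisfies $\psi$ in $\Gamma$.

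### 4.2. Configurations and covers

A *configuration* is a pair $(C,p)$ of a set of control conditions and a store. The configuration of a consistent marking consists of its control conditions and the store of the process.

Let $e$ be ready at $C$, and let a move for its label have input $a$ and output $b$. Whenever both sums are defined, there is a *step*

$$(C,\ a+k)\longrightarrow((C\setminus{}^\circ e)\cup e^\circ,\ b+k).$$

Steps ignore the rest of the marking. For example, a step that acquires an open resource may receive any heap that satisfies the invariant and is disjoint from $k$.

Informally, a store covers an event if it already contains whatever the event could take from the process.

**Definition 4.3 (Cover).** A store $k$ *covers* a label $\lambda$, and the events with that label, in the following cases.

- If $\lambda$ is $\mathrm{rel}(r)$ or $\mathrm{end}(r)$: $k$ includes the input of some move for $\lambda$.
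- Otherwise: for each move for $\lambda$, either $k$ includes its input or the two give different values to some name.

Thus declarations and open acquisitions are covered by every store. The acquisition of a closed $r$ is covered by exactly the stores defined at $r$.

**Lemma 4.4 (Locality).** *Let $k$ cover $e$. Then $k+k'$ covers $e$, and any input for the label of $e$ that is included in $k+k'$ is included in $k$. Hence every step by $e$ from $(C,k+k')$ leads to some $(C',k''+k')$ such that $(C,k)\to(C',k'')$ is a step by $e$.*

*Proof.* In the first case of Definition 4.3, a store includes at most one input for the label; for an open release, this is precision. In the second case, an input included in $k+k'$ cannot disagree with $k$. Both cases of the definition are preserved by enlarging $k$. For the last claim, make the same move from $k$. ∎

The next lemma is the only place where interference is examined.

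**Lemma 4.5 (Projection).** *Let $M$ be a regular marking with configuration $(C,p)$.*

1. *If $u$ or $e\cdot u$ leads from $M$ to $M'$, then $M'$ is regular. The event $u$ leaves the configuration unchanged, and $e\cdot u$ changes it by the step given by $e$ and $u$.*
2. *In such a firing, a gained name is either non-current in $M$, and allocated or declared by the move, or lies in the portion in $M$ of the resource acquired. A lost name is either non-current in $M'$, and deallocated or ended by the move, or lies in the portion in $M'$ of the resource released.*
3. *If $p$ covers every event ready at $C$, then $M$ is not violating.*

*Proof.* (1, 2) Concession places the input in the store of the acting party. (For a release, $r$ is busy because the postcondition $r$ must be unmarked.) Firing replaces the input by the output in that store.

A name gained by allocation or declaration was not current, since its postcondition $\mathrm{curr}(z)$ was unmarked. A name lost by deallocation or by $\mathrm{end}$ ceases to be current. An open release adds a portion $D+\{r\mapsto\mathsf{free}\}$ to the store of the invariants. An open acquisition removes a store of this form, which by precision is exactly the portion of $r$. No other value or owner changes.

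(3) Let $M=(C,\sigma,W)$ and let $e$ have concession in $(C,\sigma)$. We choose a move $u$.

- For $\mathrm{rel}(r)$ or $\mathrm{end}(r)$, take a move with input included in $p$.
- For the acquisition of an open $r$, which must be available, take $D=D_r$.
- Otherwise the label has exactly one move. (A resource being declared is non-current, hence closed.) Its input is included in the whole store because $e$ has concession, and therefore in $p$ by Lemma 4.4.

In each case all the preconditions of $e\cdot u$ are marked. A postcondition of $e\cdot u$ that is not a precondition is of one of two kinds. It may come from $e$, and is then unmarked because $e$ has concession. Otherwise it gives an owner to a name that is non-current or has a different owner, and is unmarked by consistency. So $e\cdot u$ has concession. ∎

### 4.3. Outlines

Two events ready at $C$ are *concurrent* if their control preconditions are disjoint. They *contend* if, for some $r$, one is labelled $\mathrm{acq}(r)$ and the other $\mathrm{acq}(r)$ or $\mathrm{rel}(r)$.

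A configuration $(C,p)$ is *covered* if $p$ covers every event ready at $C$, and any two concurrent ready events that do not contend are covered by disjoint substores of $p$.

For example, no initial configuration of $[\ell]:=1\parallel[\ell]:=1$ is covered, since a cover of either assignment must be defined at $\ell$.

For sets $X,Y$ of configurations and a set $\varphi$ of stores, define the following, keeping only the sums that are defined:

$$
\begin{aligned}
C*\varphi&=\{(C,p)\mid p\in\varphi\},\\
X*\varphi&=\{(C,p+k)\mid (C,p)\in X,\ k\in\varphi\},\\
X*Y&=\{(C\cup C',p+p')\mid (C,p)\in X,\ (C',p')\in Y\},\\
f_xX&=\{(f_xC,p)\mid (C,p)\in X\}.
\end{aligned}
$$

**Definition 4.6 (Outline).** Let $\varphi$ and $\psi$ be sets of stores. An *outline* of $\{\varphi\}t\{\psi\}$ in $\Gamma$ is a set $X\supseteq I*\varphi$ of configurations of $\mathcal N[t]$ such that every $(C,p)\in X$ satisfies:

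- **(O1)** if $T\subseteq C$, then $C=T$ and $p\in\psi$;
- **(O2)** $(C,p)$ is covered, and every step from it leads into $X$.

**Lemma 4.7 (Products).** *Fix an environment.*

1. *If $X$ is an outline of $\{\varphi\}t\{\psi\}$ and $F$ is a set of stores, then $X*F$ is an outline of $\{\varphi*F\}t\{\psi*F\}$.*
2. *If $X_x$ is an outline of $\{\varphi_x\}t_x\{\psi_x\}$ for $x=1,2$, then $f_1X_1*f_2X_2$ is an outline of $\{\varphi_1*\varphi_2\}t_1\parallel t_2\{\psi_1*\psi_2\}$.*

*Proof.* In both parts, the inclusion of the initial configurations and (O1) are immediate. In (1), Lemma 4.4 gives (O2).

In (2), consider $(f_1C_1\cup f_2C_2,\ p_1+p_2)$ with $(C_x,p_x)\in X_x$. A ready event is a copy $f_xe$ with $e$ ready at $C_x$, so $p_x$ covers it. By Lemma 4.4, its steps are steps of $(C_x,p_x)$ that leave the other configuration unchanged. Two concurrent, non-contending events from the same side have disjoint covers within $p_x$. Two events from different sides have the covers $p_1$ and $p_2$. ∎

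When a resource is made local, the process must keep the resource's portion whenever the resource is free.

**Lemma 4.8 (Closing a resource).** *Let $X$ be an outline of $\{\varphi\}t\{\psi\}$ in $\Gamma,r{:}\chi$, where $\psi$ is a set of heaps. Put $F=\chi*\{r\mapsto\mathsf{free}\}$. Then*

$$X'=\{(C,p)\in X\mid p(r)=\mathsf{busy}\}\ \cup\ X*F$$

*is an outline of $\{\varphi*F\}t\{\psi*F\}$ in $\Gamma$.*

*Proof.* The initial configurations lie in $X*F$. Condition (O1) holds because no store in $\psi$ has $r$ busy.

Write a member of $X'$ as $(C,p+k)$, where $(C,p)\in X$ and either $p(r)=\mathsf{busy}$ and $k=\emptyset$, or $k\in F$. In both cases $p+k$ has a cell at $r$. Let $m$ be the store consisting of that cell. Consider the label of an event ready at $C$. We know that $p$ covers it when $r$ is open.

- *A label that is not an operation on $r$.* Its moves and covers are the same in both environments and do not depend on the cell at $r$. By Lemma 4.4, a step is a step of $(C,p)$ that keeps $k$ and $m$. It therefore stays in $X'$.
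- *$\mathrm{decl}(r)$.* Every store covers it. It has no step, because $p+k$ is defined at $r$.
- *$\mathrm{end}(r)$.* This case cannot arise, since no store covers it when $r$ is open.
- *$\mathrm{acq}(r)$.* It is covered by $m$. A step requires $k=D+\{r\mapsto\mathsf{free}\}$ with $D\in\chi$, and yields $p+D+\{r\mapsto\mathsf{busy}\}$. The open move for $D$ yields the same store from $p$, so the result lies in the first part of $X'$.
- *$\mathrm{rel}(r)$.* Any cover for open $r$ contains $r\mapsto\mathsf{busy}$, so it is a cover for closed $r$. Moreover $k=\emptyset$ and $p=p'+D+\{r\mapsto\mathsf{busy}\}$ with $D\in\chi$. The open move yields $p'$ and the closed move yields $p'+D+\{r\mapsto\mathsf{free}\}$, so the result lies in $X*F$.

Thus the covers of ready events remain covers, except for $\mathrm{acq}(r)$. A ready event that does not contend with $\mathrm{acq}(r)$ falls under one of the first two cases. It is therefore covered by $p\setminus m$, which is disjoint from $m$. This proves (O2). ∎

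### 4.4. Soundness

We can now translate derivations into outlines. The statement allows resources to be renamed. This deals at once with Expansion, Contraction and the choice of resource in Res.

**Proposition 4.9.** *Suppose that $\Gamma\vdash\{\varphi\}t\{\psi\}$. Let $\rho:\mathrm{Res}\to\mathrm{Res}$ be a function and $\Delta$ an environment with $\Delta(\rho r)=\Gamma(r)$ for all $r\in\mathrm{res}(t)$. Then $\{\varphi\}\rho t\{\psi\}$ has an outline in $\Delta$.*

*Proof.* By induction on the derivation. For every rule except Res, the induction hypothesis applies to the premises with the same $\rho$ and $\Delta$, and we suppress $\rho$.

For Consequence, Expansion and Contraction, keep the outline of the premise. For Conjunction and Disjunction, take the intersection and the union of the two outlines. For Frame and Par, use Lemma 4.7.

For each remaining rule, let $\varphi_0$ and $\psi_0$ be the pre- and postcondition of its conclusion. We take

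$$X\;=\;I*\varphi_0\ \ \cup\ \ \bigcup_x f_xY_x\ \ \cup\ \ T*\psi_0,$$

where the $Y_x$ are outlines for components, specified below.

Most members of $X$ need no attention. Those in $T*\psi_0$ satisfy (O1) and (O2) because no event is ready at $T$. Call $(f_xC,p)\in f_xY_x$ *internal* if $T_x\not\subseteq C$. By Lemma 3.1(3), internal members satisfy (O1) vacuously and inherit (O2) from $Y_x$.

By (O1) for $Y_x$, this leaves only $I*\varphi_0$ and the sets $f_xT_x*\psi_x$, where $\psi_x$ is the postcondition of $Y_x$. At the control preconditions of a new event, Lemma 3.1(1, 2) shows that (O1) is vacuous, only new events are ready, and no two of them are concurrent. There it suffices to check that the new events are covered and lead into $X$.

*Act.* Let $p\in\varphi$. Each input $D_1$ has its domain within that of $p$, so $p$ covers the event. A step yields $(p\setminus D_1)\cup D_2\in\psi$.

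*Alloc.* The store $\{\ell\mapsto v\}$ equals or disagrees with each input. A step yields some $\{\ell\mapsto\ell',\ell'\mapsto v'\}$, which satisfies the postcondition.

*Dealloc.* The store $\{\ell\mapsto\ell',\ell'\mapsto v'\}$ equals or disagrees with each input. A step yields $\{\ell\mapsto\ell'\}$, which satisfies the postcondition.

*Seq.* Let $Y_1$ and $Y_2$ be the outlines of the premises. The members of $I*\varphi$ are internal to $f_1Y_1$. Those of $f_1T_1*\varphi'=f_2I_2*\varphi'$ are internal to $f_2Y_2$. Finally, $f_2T_2*\psi=T*\psi$.

*Sum.* Let $Y_x$ be the outline of $\{\varphi_x\}t_x\{\psi\}$. The outline of $\{\varphi\}\alpha_x\{\varphi_x\}$ shows that stores in $\varphi$ cover the labels of $\alpha_x$, and that the corresponding moves take them into $\varphi_x$. So the new events lead from $I*\varphi$ into $f_xI_x*\varphi_x\subseteq X$. Also $f_xT_x*\psi=T*\psi$.

*While.* Let $Y_1$ be the outline of the body, and note that $f_1T_1*\varphi=I*\varphi$. As for Sum, the outlines for $b$ and $\neg b$ show that the new events are covered there, and lead into $f_1I_1*\varphi'$ or $T*\psi$.

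*CR.* Put $B=\{r\mapsto\mathsf{busy}\}$. Lemma 4.7(1) turns the outline of the premise into an outline $Y_r$ of $\{\varphi*\chi*B\}t_r\{\psi*\chi*B\}$. The acquisition is open, so it is covered, and it leads from $I*\varphi$ into $f_rI_r*(\varphi*\chi*B)$. At $f_rT_r$ the store is $p+D+B$ with $p\in\psi$ and $D\in\chi$. This covers the release, and by precision the only step yields $(T,p)$.

*Res.* Let the premise be $\Gamma,r_0{:}\chi\vdash\{\varphi\}[r_0/w]t'\{\psi\}$. The resource $r_0$ does not occur in $t'$, because $\mathrm{res}(t')\subseteq\mathrm{dom}\,\Gamma$. For each $r\notin\mathrm{dom}\,\Delta$, apply the induction hypothesis with $\rho[r_0\mapsto r]$ and $\Delta,r{:}\chi$, and then apply Lemma 4.8. This gives an outline $Y_r$ in $\Delta$ of

$$\{\varphi*F_r\}\ [r/w]\rho t'\ \{\psi*F_r\},\qquad F_r=\chi*\{r\mapsto\mathsf{free}\}.$$

For $r\in\mathrm{dom}\,\Delta$, omit the component from $X$.

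Declarations are always covered. The declaration of $r$ has a move only if $r\notin\mathrm{dom}\,\Delta$, and it then leads from $I*(\varphi*\chi)$ into $f_rI_r*(\varphi*F_r)$. In $f_rT_r*(\psi*F_r)$ the event $\mathrm{end}(r)$ is covered, and it leads into $T*(\psi*\chi)$. ∎

**Theorem 4.10 (Soundness).** *If $\Gamma\vdash\{\varphi\}t\{\psi\}$, then $\Gamma\models\{\varphi\}t\{\psi\}$. Moreover, if $(I,\sigma,W)$ satisfies $\varphi$ in $\Gamma$, then every marking reachable from it is regular and has a covered configuration.*

*Proof.* The initial store of the process is $D+k$, where $D\in\varphi$ and $k$ contains only resources. Proposition 4.9, with $\rho$ the identity, and Lemma 4.7(1) give an outline $X$ of $\{\varphi*k\}t\{\psi*k\}$ in $\Gamma$.

By Lemma 4.5(1) and (O2), every reachable marking is regular and has its configuration in $X$. That configuration is covered, so the marking is not violating, by Lemma 4.5(3). If its control marking is $T$, then by (O1) the store of the process is in $\psi*k$, so its heap part is in $\psi$. ∎

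## 5. Separation

Two events are *control-independent* if no control condition is a pre- or postcondition of both. We now determine how such events can interact through the state. The derivation is no longer needed: we use only the fact that reachable markings are regular and have covered configurations.

**Theorem 5.1 (Separation).** *Suppose that $\Gamma\vdash\{\varphi\}t\{\psi\}$, and that $M$ is reachable in $\mathcal W[t]_\Gamma$ from a marking $(I,\sigma,W)$ satisfying $\varphi$ in $\Gamma$. Let $s_1=e_1\cdot u_1$ and $s_2=e_2\cdot u_2$ be control-independent but not independent, and let $M\xrightarrow{s_1}M_1$.*

1. *If $s_2$ has concession in $M$, then $e_1$ and $e_2$ allocate the same location, declare the same resource, or acquire the same resource.*
2. *If $s_2$ has concession in $M_1$, then $e_1$ deallocates a location that $e_2$ allocates, ends a resource that $e_2$ declares, or releases a resource that $e_2$ acquires.*

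The third clause of the separation property in [HW08] is (2) with the two events exchanged.

*Proof.* Let $(C,p)$ be the configuration of $M$, and let $p_1$ be the store of the process in $M_1$. Let $u_x$ have input $a_x$ and output $b_x$, so that $p_1=b_1+(p\setminus a_1)$. In both cases $e_1$ and $e_2$ are ready at $C$ and concurrent, by control-independence. By Theorem 4.10, $(C,p)$ is covered.

Suppose first that the events contend for $r$. An acquisition needs $r$ free and a release needs it busy. So in case (1) both events are acquisitions. In case (2), one is an acquisition and the other a release. If $e_2$ were the release, then $r$ would be busy in $M$ because $p$ covers $e_2$, and $e_1$ could not acquire it. Hence $e_1$ releases $r$ and $e_2$ acquires it.

Otherwise, $e_1$ and $e_2$ have disjoint covers $k_1,k_2\subseteq p$. Lemma 4.4 gives $a_1\subseteq k_1$. So $k_2$ lies within $p\setminus a_1$, which is part of both $p$ and $p_1$. In either case, Lemma 4.4 now gives $a_2\subseteq k_2$. Therefore

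$$\mathrm{dom}\,a_2\cap(\mathrm{dom}\,a_1\cup\mathrm{dom}\,b_1)=\emptyset.$$

Every state or ownership condition of $s_x$ concerns a name in $\mathrm{dom}\,a_x\cup\mathrm{dom}\,b_x$. The two events share such a condition, say one concerning $z$. By the displayed equation, $u_2$ gains $z$. In particular, the process does not own $z$ in the marking from which $s_2$ fires.

In case (1) we have $z\notin\mathrm{dom}\,p$, so $u_1$ also gains $z$. Apply Lemma 4.5(2). If $z$ is not current in $M$, both events allocate it or both declare it. If it is current, each event acquires a resource whose portion contains $z$. Portions are disjoint, so this is the same resource.

In case (2) we have $z\notin\mathrm{dom}\,p_1$, so $u_1$ loses $z$. Apply Lemma 4.5(2) again. If $z$ is not current in $M_1$, then $e_1$ deallocates or ends it, and $e_2$ allocates or declares it. If it is current, then $e_1$ releases, and $e_2$ acquires, the resource whose portion in $M_1$ contains $z$. ∎

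Both theorems pass to the net without ownership.

**Corollary 5.2.** *Suppose that $\emptyset\vdash\{\varphi\}t\{\psi\}$, and run $\mathcal N[t]$ from $I$ and a consistent state whose store is a heap in $\varphi$. Every reachable terminal marking has its heap in $\psi$. Control-independent events that are not independent obey the two clauses of Theorem 5.1 at every reachable marking.*

*Proof.* Let the process own the whole heap. No reachable marking is violating, so each firing of an event $e$ lifts to a firing of some $e\cdot u$ with the same effect on control and state. There are no open resources, so the process continues to own everything. Finally, any condition shared by $e_1$ and $e_2$ is shared by their lifts. Now apply Theorems 4.10 and 5.1. ∎

## 6. Related work and conclusions

The model and the two theorems are due to Hayman and Winskel [HW08], and are developed further in Hayman's thesis [Hay10]. Only the proof is offered as new. Lemma 3.1 replaces their analysis of the runs of each construct. Lemmas 4.7 and 4.8 replace ownership splits, parallel decomposition and the simulation between ownership nets. Their second induction disappears. Their refinement theorem does not depend on the logic and is not treated here.

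Several ingredients are well known.

- Letting a process receive an arbitrary heap satisfying the invariant when it acquires a lock, and give one up on release, is the idea of Brookes's local enabling relation [Bro07]. It also underlies abstract separation logic [COY07].
- Lemma 4.4 is a single-step form of the safety monotonicity and frame properties of Yang and O'Hearn [YO02].
- Outlines descend from Floyd [Flo67] and from Owicki and Gries [OG76]. Their closest relatives are the semantic proofs of Gotsman, Berdine and Cook [GBC11], which attach sets of thread-local states to program points. Combining the assertions of threads by $*$ is also central to the Views framework [DBG+13].
- The treatment of locks as cells is familiar from work on storable locks [GBC+07].

The simplest earlier soundness proof known to us is that of Vafeiadis [Vaf11], extended in [SRM17]. Our outlines play the part of his safety predicate, and the two cases of Lemma 4.8 correspond to his treatment of resource declarations. His predicate is indexed by a number of steps, and at each step it quantifies over a frame heap and over heaps satisfying the invariants. The principal rules need their own inductions on the index, in which these heaps are rearranged. Here there is no index and no inner induction, and the state outside the process is dealt with once, in Lemma 4.5. Eight of the fifteen rules are instances of one formula, and Conjunction is a plain intersection.

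Vafeiadis's theorem also concerns an interleaving semantics. To obtain Theorem 4.10 from it, one would still have to relate that semantics to ownership nets, and race freedom alone does not give the classification in Theorem 5.1. On the other hand, he covers stack variables and, in the absence of Conjunction, imprecise invariants. Neither belongs to the logic of [HW08], and our proof does use precision.

Melliès and Stefanesco [MS18] prove a related asynchronous soundness theorem by interpreting derivations as strategies and establishing a fibration property. In the net model, the independence information comes from the single requirement that concurrent, non-contending events have disjoint covers. The only constructs at which this requirement needs an argument of its own are parallel composition and resource declaration.

## References

[Bro07] S. Brookes. A semantics for concurrent separation logic. *Theoretical Computer Science* 375:227–270, 2007.

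[COY07] C. Calcagno, P. W. O'Hearn and H. Yang. Local action and abstract separation logic. In *Proc. LICS*, 2007.

[DBG+13] T. Dinsdale-Young, L. Birkedal, P. Gardner, M. Parkinson and H. Yang. Views: compositional reasoning for concurrent programs. In *Proc. POPL*, 2013.

[Flo67] R. W. Floyd. Assigning meanings to programs. In *Proc. Symposia in Applied Mathematics* 19, 1967.

[GBC11] A. Gotsman, J. Berdine and B. Cook. Precision and the conjunction rule in concurrent separation logic. In *Proc. MFPS XXVII*, ENTCS 276, 2011.

[GBC+07] A. Gotsman, J. Berdine, B. Cook, N. Rinetzky and M. Sagiv. Local reasoning for storable locks and threads. In *Proc. APLAS*, 2007.

[Hay10] J. Hayman. *Petri net semantics*. Technical Report UCAM-CL-TR-782, University of Cambridge, 2010.

[HW08] J. Hayman and G. Winskel. Independence and concurrent separation logic. *Logical Methods in Computer Science* 4(1:6):1–68, 2008. arXiv:0802.0820.

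[MS18] P.-A. Melliès and L. Stefanesco. An asynchronous soundness theorem for concurrent separation logic. In *Proc. LICS*, 2018. arXiv:1807.08117.

[OHe07] P. W. O'Hearn. Resources, concurrency and local reasoning. *Theoretical Computer Science* 375:271–307, 2007.

[OG76] S. Owicki and D. Gries. An axiomatic proof technique for parallel programs I. *Acta Informatica* 6:319–340, 1976.

[SRM17] P. Soares, A. Ravara and S. Melo de Sousa. Revisiting concurrent separation logic. arXiv:1712.01631, 2017.

[Vaf11] V. Vafeiadis. Concurrent separation logic and operational semantics. In *Proc. MFPS XXVII*, ENTCS 276:335–351, 2011.

[YO02] H. Yang and P. W. O'Hearn. A semantic basis for local reasoning. In *Proc. FoSSaCS*, 2002.
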